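\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem*{cornn}{Corollary}
\theoremstyle{definition}
\newtheorem*{remnn}{Remark}

\newcommand{\mc}{\mathcal}
\newcommand{\mb}{\mathbb}
\newcommand{\End}{{\rm End}}
\newcommand{\Sym}{{\rm Sym}}
\newcommand{\Ort}{{\rm O}}
\newcommand{\SO}{{\rm SO}}
\newcommand{\Sp}{{\rm Sp}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\e}{\varepsilon}

\begin{document}

\title[The blocks of the Brauer algebra]{The blocks of the Brauer algebra and the characters of the orthogonal group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\delta$ be an integer. We give a short proof that, in characteristic $0$ and in characteristic $p>|\delta|+2r$, the blocks of the Brauer algebra $B_r(\delta)$ are given by the orbits of the Weyl group of type $D_r$. This is a theorem of Cox, De Visscher and Martin in characteristic $0$ and of Donkin and Tange for $p>2(|\delta|+2r)$. The proof rests on two values of the irreducible characters of the complex orthogonal group. The value at a reflection yields a central element which, together with the Jucys--Murphy elements, separates the orbits. The value at the identity shows that an orbit lies in a single block. We also recover the block results of Donkin and Tange for the symplectic and orthogonal Schur algebras.
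\end{abstract}

\maketitle

\section*{Introduction}
For a large integer $n$ the complex Brauer algebra $B_r(n)$ is semisimple, and its representations are governed by those of the orthogonal group $\Ort_n$; see \cite{Br}, \cite{Weyl}. The purpose of this paper is to show that this classical theory already determines the blocks of $B_r(\delta)$ for an arbitrary integer $\delta$. The result in question is the block theorem of Cox, De Visscher and Martin \cite{CdVM1}, \cite{CdVM2} and of Donkin and Tange \cite{DT}. Put
$$\hat\rho=\big(-\tfrac\delta2,-\tfrac\delta2-1,\ldots,-\tfrac\delta2-r+1\big).$$
Then, in characteristic $0$ or in large characteristic, two partitions $\lambda$ and $\mu$ label cell modules in the same block if and only if $\lambda'+\hat\rho$ and $\mu'+\hat\rho$ are conjugate under the Weyl group $W(D_r)$.

The proof in \cite{CdVM1} uses Littlewood--Richardson coefficients and homomorphisms between cell modules. It leads to a condition on skew diagrams, which is converted into the orbit condition in \cite{CdVM2}. The proof in \cite{DT} uses a refinement of the Jantzen sum formula for the symplectic group and carries the outcome over by a Schur functor and Ringel duality. Later work gives the decomposition numbers, by means of translation arguments and diagram combinatorics or of category $\mc O$; see \cite{Mar}, \cite{CdV}, \cite{ES} for characteristic $0$ and \cite{Sha}, \cite{LT} for characteristic $p>r$. So it is the proof that is new here. It uses none of these tools. In their place we have one determinant, one explicit central element, and one trace computed in two ways.

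Section~\ref{s.prelim} fixes the notation and states the classical facts about tensor space that we quote. In Section~\ref{s.char} we evaluate the orthogonal characters at the identity and at a reflection.

In Section~\ref{s.central} we show that a block is contained in an orbit, by realizing the basic invariants of $W(D_r)$ as eigenvalues of central elements. The even power sums come from Nazarov's Jucys--Murphy elements \cite{Naz}. The remaining invariant, the product of the coordinates, comes from the average of all real reflections. This average is familiar from random walks on the orthogonal group \cite{Por}, but we have not seen it used for the blocks of the Brauer algebra.

Section~\ref{s.trace} contains the argument for the converse. If $\lambda$ is linked to no smaller partition, then certain projections of tensor space are $p$-integral, and so are their partial traces. This forces a divisibility between dimensions of $\Ort_n$-modules, which at most one partition in each orbit can satisfy. Traces and partial traces on tensor space were used by Wenzl \cite{Wen} to prove semisimplicity, and the relation between denominators of idempotents and blocks is discussed in \cite{KMP}. The plan of descending to a unique minimal partition is that of \cite[Sect.~6]{CdVM1}. From \cite{DT} we take the idea of replacing $\delta$ by a congruent parameter in the stable range and treating characteristic $0$ by reduction mod $p$.

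In Section~\ref{s.blocks} we deduce the block theorem, Theorem~\ref{thm.blocks}, and pass to the Schur algebras by comparing centres. This covers all the block results of \cite{DT}, namely Theorems~3.2, 5.1 and 5.2 there and the two corollaries to Theorem~5.1, with the hypothesis $|\delta|+2r<p/2$ weakened to $|\delta|+2r<p$. The results of \cite{DT} on Schur functors and on the sum formula are neither used nor reproved. For standard facts about the symmetric group we refer to \cite{James}.

\section{Preliminaries}\label{s.prelim}
\subsection{Partitions and the Weyl group}
Throughout, $k$ is an algebraically closed field of characteristic $p\ge0$, and $\delta$ and $r$ are integers with $r\ge1$ (for $r=0$ there is nothing to prove). We write $\lambda'$ for the transpose of a partition $\lambda$, and $\Lambda_t$ for the set of partitions of $t,t-2,t-4,\ldots$. For $|\lambda|\le r$ and $1\le i\le r$ put
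$$m_i(\lambda)=\lambda'_i+r-i,\qquad \rho_i(x)=1-i-\tfrac x2,\qquad l_i(\lambda,x)=\lambda'_i+\rho_i(x).$$
We abbreviate $l_i(\lambda,\delta)$ to $l_i(\lambda)$, so that $l(\lambda)=\lambda'+\hat\rho$. We have
$$2r-1\ge m_1(\lambda)>\cdots>m_r(\lambda)\ge0\quad\text{and}\quad l_i(\lambda)=m_i(\lambda)-\tfrac M2,$$
where $M=\delta+2r-2$. Hence, for $|\lambda|,|\mu|\le r$ and all $i,j$,
\begin{equation}\label{eq.small}
l_i(\lambda)\pm l_j(\mu)\text{ is an integer of absolute value at most }|\delta|+2r.
\end{equation}

The group $W=W(D_r)$ acts on $\mb R^r$ by permutations combined with an even number of sign changes. Two vectors are $W$-conjugate if and only if their entries have the same multiset of absolute values and the same product. The {\it star action} of \cite{DT} is $w\star y=w(y+\hat\rho)-\hat\rho$. So $\lambda'$ and $\mu'$ are conjugate under the star action precisely when $l(\lambda)$ and $l(\mu)$ are $W$-conjugate.

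\subsection{The Brauer algebra and its cell modules}
An {\it $(r,t)$-diagram} is a perfect matching of a top row of $r$ nodes and a bottom row of $t$ nodes. An edge is {\it horizontal} if its ends are in the same row. Let $R$ be a commutative ring and $x\in R$. Diagrams are composed by concatenation, each closed loop being replaced by a factor $x$. The $(r,r)$-diagrams form a basis of the Brauer algebra $B_r(x)_R$.

Let $\lambda\in\Lambda_r$ be a partition of $t$, and let $S(\lambda)$ be the Specht module of $R\Sym_t$. Let $Z_{r,t}$ be the span of the $(r,t)$-diagrams modulo those with a horizontal edge in the bottom row. It is a free right $R\Sym_t$-module. The {\it cell module} is
$$\mc S_r(\lambda)=Z_{r,t}\otimes_{R\Sym_t}S(\lambda).$$
It is free over $R$ and its formation commutes with base change. An $(r_1,r)$-diagram induces a map $\mc S_r(\lambda)\to\mc S_{r_1}(\lambda)$, compatibly with composition. The module $\mc S_t(\lambda)$ is just $S(\lambda)$, with the diagrams that have a horizontal edge acting as $0$.

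Over any field the Brauer algebra is cellular; consequently it is split, and all composition factors of a cell module lie in one block \cite[Sects.~3, 4]{GL}. So a central idempotent of $B_r(\delta)_k$ has coefficients in the prime field, and acts on each cell module as $0$ or $1$. For $\lambda,\mu\in\Lambda_r$ we write $\lambda\sim_r\mu$, and say that $\lambda$ and $\mu$ are {\it in the same block}, if every central idempotent of $B_r(\delta)_k$ acts on $\mc S_r(\lambda)$ and $\mc S_r(\mu)$ by the same scalar. This is the relation considered in \cite[Sect.~5]{DT}. The next lemma is a form of the usual localization argument; cf.\ \cite[Sect.~2]{CdVM1}.

\begin{lem}\label{lem.up}
Let $t\ge1$ and $\lambda,\mu\in\Lambda_t$. If $\lambda\sim_t\mu$, then $\lambda\sim_{t+2}\mu$.
\end{lem}
\begin{proof}
Let $u$ be the $(t+2,t)$-diagram without crossings whose only horizontal edge joins the top nodes $t+1$ and $t+2$. Let $w$ be the $(t,t+2)$-diagram without crossings whose only horizontal edge joins the bottom nodes $t$ and $t+1$. Then $wu=1$. A central idempotent $\e$ of $B_{t+2}(\delta)_k$ commutes with $ubw$ for all $b\in B_t(\delta)_k$, so $w\e u$ is a central idempotent of $B_t(\delta)_k$. For $\nu\in\Lambda_t$ it acts on $\mc S_t(\nu)$ by the same scalar as $\e$ does on $\mc S_{t+2}(\nu)$.
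\end{proof}

\subsection{Tensor space}\label{ss.tensor}
Until the end of Section~\ref{s.trace}, $n$ denotes an odd integer $>2r$, and $E=\mb C^n$ is the natural module of $\Ort_n=\SO_n\times\{\pm1\}$, the orthogonal group of the standard form. For $|\lambda|\le r$ let $V(\lambda)$ be the irreducible $\Ort_n$-module of highest weight $\lambda$ on which $-1$ acts as $(-1)^{|\lambda|}$. Denote its character by $o_\lambda$ and its dimension by $d_\lambda$. We quote three facts about this semisimple situation.

\smallskip
(A)\ (\cite{Br}, \cite[Ch.~V]{Weyl}; see also \cite{HW}, \cite{Wen}.) For $t\le r$ we have $B_t(n)_{\mb C}\cong\End_{\Ort_n}(E^{\otimes t})$ and
$$E^{\otimes t}\cong\bigoplus_{\lambda\in\Lambda_t}V(\lambda)\otimes\mc S_t(\lambda).$$
In particular $B_t(n)_K\cong\prod_{\lambda\in\Lambda_t}\End_K(\mc S_t(\lambda))$ for $K=\mb C$, and hence for every field $K$ of characteristic $0$.

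\smallskip
(B)\ (\cite[Thm.~2.6]{Naz}.) For $i<a$ let $s_{ia}$ be the transposition of $i$ and $a$, and let $h_{ia}$ be the diagram which joins $i$ to $a$ in both rows and agrees with the identity elsewhere. The Jucys--Murphy elements of $B_r(x)$ are
$$X_a=\tfrac{x-1}2+\sum_{i<a}(s_{ia}-h_{ia}),\qquad1\le a\le r.$$
For $x=n$, the complex module $\mc S_r(\lambda)$ has a basis of common eigenvectors of the $X_a$, indexed by the walks from $\emptyset$ to $\lambda$ with $r$ steps, each of which adds or removes a box. If step $a$ concerns the box in row $i$ and column $j$, then the eigenvalue of $X_a$ is $\pm(\frac{n-1}2+j-i)$, with $+$ for addition and $-$ for removal.

\smallskip
(C)\ (\cite[Cor.~24.35]{FH}, \cite{KT}.) Let $g\in\Ort_n$ and write $\det(1+yg)=\sum_{a\in\mb Z}c_ay^a$. Then
$$o_\lambda(g)=\tfrac12\det\big(c_{\lambda'_i-i+j}+c_{\lambda'_i-i-j+2}\big)_{1\le i,j\le r}.$$
This form of Weyl's character formula is usually stated for $\SO_n$. It extends to $\Ort_n$, since replacing $g$ by $-g$ multiplies both sides by $(-1)^{|\lambda|}$.

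\section{Two character values}\label{s.char}
Part (i) below is a version of the classical dimension formula; cf.\ \cite{EK}.

\begin{lem}\label{lem.char}
Let $|\lambda|\le r$, and put $m_i=m_i(\lambda)$ and $N=n+2r-2$.
\begin{enumerate}[{\rm(i)}]
\item There is a nonzero rational number $C$, independent of $\lambda$, such that
$$d_\lambda=C\prod_i\binom N{m_i}\prod_{i<j}(m_i-m_j)(N-m_i-m_j).$$
\item If $\sigma\in\Ort_n$ is a reflection, then $o_\lambda(\sigma)/d_\lambda=\prod_{i=1}^rl_i(\lambda,n)/\rho_i(n)$.
\end{enumerate}
\end{lem}
\begin{proof}
The $(i,j)$ entry in (C) is the coefficient of $y^{\lambda'_i-i+1}$ in the product $(y^{j-1}+y^{1-j})\det(1+yg)$. Absorb the factor $\frac12$ into the first column. By column operations we may then replace $y^{j-1}+y^{1-j}$ by $(y+2+y^{-1})^{j-1}$ for $j\ge2$. So $o_\lambda(g)$ is the determinant whose $(i,j)$ entry is the coefficient of $y^{\lambda'_i-i+j}$ in $(1+y)^{2j-2}\det(1+yg)$. Write $a=\lambda'_i-i+j$ and $q=n+2j-2$.

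(i).\ For $g=1$ the entry is $\binom qa$. With $h=r-j$ this equals
$$\binom{N-2h}{m_i-h}=\binom N{m_i}\frac{(N-2h)!}{N!}\prod_{u=0}^{h-1}(m_i-u)(N-m_i-u).$$
The last product is a monic polynomial of degree $h$ in $m_i(N-m_i)$, with coefficients independent of $i$. Vandermonde's determinant now gives (i).

(ii).\ For $g=\sigma$ the entry is the coefficient of $y^a$ in $(1+y)^{q-1}(1-y)$, which is
$$\binom qa\frac{q-2a}q=\binom qa\frac{l_i(\lambda,n)}{\rho_j(n)}.$$
Take the numerators out of the rows and the denominators out of the columns. What remains is the determinant for $g=1$.
\end{proof}

\section{Central elements and a linkage principle}\label{s.central}
Let $x$ be an indeterminate and $R=\mb Z[\frac12][x]$. For $I\subseteq\{1,\ldots,r\}$ let $U_I$ be the sum of all $(r,r)$-diagrams in which, for every $i\notin I$, the $i^{\rm th}$ top node is joined to the $i^{\rm th}$ bottom node. Define elements $P_1,\ldots,P_r$ and $Q$ of $B_r(x)_R$ by
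\begin{align*}
P_q&=\sum_{i=1}^r\rho_i(x)^{2q}+\sum_{a=1}^r\big((X_a-\tfrac12)^{2q}-(X_a+\tfrac12)^{2q}\big),\\
Q&=\sum_{I\subseteq\{1,\ldots,r\}}\rho_{|I|+1}(x)\cdots\rho_r(x)\,U_I.
\end{align*}
The assertions about the $P_q$ in the next lemma are essentially in \cite[Sect.~2]{Naz}.

\begin{lem}\label{lem.central}
The elements $P_q$ and $Q$ are central. For $\lambda\in\Lambda_r$ they act on $\mc S_r(\lambda)$ by the scalars $\sum_il_i(\lambda,x)^{2q}$ and $\prod_il_i(\lambda,x)$, respectively.
\end{lem}
\begin{proof}
The assertions are polynomial identities in $x$, so it is enough to prove them over $\mb C$ for $x=n$ odd and $>2r$. By (A), centrality then follows from the second assertion.

Consider a walk as in (B), and let $\xi$ be the eigenvalue of $X_a$ on its basis vector. Step $a$ changes just one of the coordinates $l_j(-,n)$. It takes it from $-\xi-\frac12$ to $-\xi+\frac12$ if a box is added, and from $\xi+\frac12$ to $\xi-\frac12$ if a box is removed. In both cases $\sum_il_i(-,n)^{2q}$ increases by $(\xi-\frac12)^{2q}-(\xi+\frac12)^{2q}$. Summing over the steps gives the action of $P_q$.

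For a unit vector $v\in\mb R^n$ let $\sigma_v=1-2vv^T$ be the corresponding reflection. The average of $(vv^T)^{\otimes j}$ over the unit sphere is the sum of all $(j,j)$-diagrams, acting on $E^{\otimes j}$, divided by
$$n(n+2)\cdots(n+2j-2)=(-2)^j\rho_1(n)\cdots\rho_j(n).$$
Indeed, for a standard Gaussian vector $v$ the mean of $(vv^T)^{\otimes j}$ is the sum over all pairings (Wick's formula), the length of $v$ is independent of its direction, and the displayed number is the mean of $|v|^{2j}$. Expanding $\sigma_v^{\otimes r}$, we find that on $E^{\otimes r}$
$$\int\sigma_v^{\otimes r}\,dv=\sum_I\frac{U_I}{\rho_1(n)\cdots\rho_{|I|}(n)}=\frac Q{\rho_1(n)\cdots\rho_r(n)}.$$
On the other hand, the average of the $\sigma_v$ on $V(\lambda)$ commutes with $\Ort_n(\mb R)$. By Schur's lemma it is a scalar, and taking the trace shows that this scalar is $o_\lambda(\sigma_v)/d_\lambda$. Now (A) and Lemma~\ref{lem.char}(ii) give the action of $Q$.
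\end{proof}

\begin{prop}\label{prop.linkage}
Assume that $p=0$ or $p>|\delta|+2r$. If $\lambda\sim_r\mu$, then $l(\lambda)$ and $l(\mu)$ are $W$-conjugate.
\end{prop}
\begin{proof}
A central element has only one eigenvalue on the modules of a block. Specialize Lemma~\ref{lem.central} to $x=\delta\in k$. Using the $P_q$ and Newton's identities, we see that the $l_i(\lambda)^2$ and the $l_i(\mu)^2$ form the same multiset in $k$. So $l(\mu)$ is a signed permutation of $l(\lambda)$ in $k^r$, and by \eqref{eq.small} also in $\mb Q^r$. The rational numbers $\prod_il_i(\lambda)$ and $\prod_il_i(\mu)$ are therefore equal or opposite. Using $Q$ we see that they are equal in $k$. If they are opposite, then they vanish in $k$, and hence in $\mb Q$ by \eqref{eq.small} applied to the $2l_i(\lambda)$. So they are equal in either case.
\end{proof}

\begin{remnn}
The Jucys--Murphy elements alone would not suffice. For $r=\delta=2$ the pair $(X_1,X_2)$ acts as $(\frac12,-\frac12)$ on the cell modules of both $\emptyset$ and $(1,1)$. The element $Q=s_{12}+h_{12}-1$ acts on them as $2$ and $-2$.
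\end{remnn}

\section{Partial traces and reduced partitions}\label{s.trace}
In this section $p>|\delta|+2r$, and we choose the odd integer $n>2r$ such that $n\equiv\delta\pmod p$. We denote the $p$-adic valuation by $v_p$, the $p$-adic integers by $\mb Z_p$ and their field of fractions by $\mb Q_p$.

\begin{lem}\label{lem.trace}
Let $\lambda$ be a partition of $t\le r$. Assume that there is no $\nu\in\Lambda_t$ with $|\nu|<t$ and $\nu\sim_t\lambda$. Then $v_p(d_\mu)\le v_p(d_\lambda)$ for every partition $\mu\subseteq\lambda$.
\end{lem}
\begin{proof}
Put $A=B_t(n)_{\mb Z_p}$, so that $A/pA=B_t(\delta)_{\mb F_p}$. Lift the idempotent of the block of $\lambda$ to an idempotent $\e\in A$. On each cell module of $A$ it acts by an idempotent matrix which is congruent to $0$ or $1$ mod $p$, and therefore equal to $0$ or $1$. It acts as $1$ on $\mc S_t(\lambda)$ and, by assumption, as $0$ on $\mc S_t(\nu)$ for $|\nu|<t$.

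Let $\varphi$ be any $\mb Z_p$-linear endomorphism of $\mc S_t(\lambda)=S(\lambda)$. Since $p>t$, the element
$$a=\e\,\frac{\dim S(\lambda)}{t!}\sum_{w\in\Sym_t}\tr\big(\varphi w^{-1},S(\lambda)\big)\,w$$
lies in $A$. By Fourier inversion for $\Sym_t$, it acts as $\varphi$ on $\mc S_t(\lambda)$ and as $0$ on all other cell modules.

Put $s=|\mu|$. By (A) there is a $z\in B_s(n)_{\mb Q_p}$ which acts as $1$ on $\mc S_s(\mu)$ and as $0$ on the other cell modules. Regard $z$ also as an element of $B_t(n)_{\mb Q_p}$ by adding $t-s$ vertical edges on the right. By the branching rule for symmetric groups, $z$ acts on $\mc S_t(\lambda)$ by a nonzero idempotent matrix. The entries of such a matrix cannot all lie in $p\mb Z_p$. So, taking for $\varphi$ a suitable matrix unit, we may assume that
$$v_p\big(\tr(az,\mc S_t(\lambda))\big)\le0.$$

Let $\bar a\in B_s(n)_{\mb Z_p}$ be obtained from $a$ by joining the $i^{\rm th}$ top node of each diagram to its $i^{\rm th}$ bottom node for $s<i\le t$, and replacing closed loops by $n$. On tensor space this operation is the partial trace over the last $t-s$ factors. The trace of a diagram on tensor space is an integer, and we extend this trace $\mb Q_p$-linearly. Applying (A) twice, we obtain
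$$d_\lambda\,\tr(az,\mc S_t(\lambda))=\tr(az,E^{\otimes t})=\tr(\bar az,E^{\otimes s})=d_\mu\,\tr(\bar a,\mc S_s(\mu)).$$
The left-hand side has valuation at most $v_p(d_\lambda)$. The right-hand side has valuation at least $v_p(d_\mu)$, because $\bar a$ has coefficients in $\mb Z_p$.
\end{proof}

Recall that the entries of $l(\lambda)$ are distinct and $\ge-M/2$. We call an entry $a$ of $l(\lambda)$ {\it free} if $a\le M/2$ and no other entry is equal to $-a$. We call $\lambda$ {\it reduced} if no two distinct free entries of $l(\lambda)$ have positive sum.

\begin{prop}\label{prop.descent}
If $\lambda\in\Lambda_r$ is not reduced, then $\lambda\sim_r\nu$ for some $\nu\in\Lambda_r$ with $|\nu|<|\lambda|$.
\end{prop}
\begin{proof}
Let $a>b$ be free entries with $a+b>0$. Then
$$-M/2\le-a<b<a\le M/2,$$
and $-a$ is not an entry of $l(\lambda)$. Replace $b$ by $-a$ and arrange the entries in decreasing order. The result is $l(\mu)$ for a partition $\mu\subsetneq\lambda$. In terms of the $l_i=l_i(\lambda)$, Lemma~\ref{lem.char}(i) reads
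$$d_\lambda=C\prod_i\binom N{l_i+M/2}\prod_{i<j}(l_i-l_j)(n-\delta-l_i-l_j).$$
Compare this with the same formula for $d_\mu$. The binomial coefficients are the same, except for the two with lower indices $b+M/2$ and $-a+M/2$. These two are prime to $p$, since the indices lie between $0$ and $M<p$, and $N\equiv M\pmod p$. By \eqref{eq.small} the factors $l_i-l_j$ are prime to $p$. So are the factors $n-\delta-l_i-l_j$, except that each pair of opposite entries contributes a factor $n-\delta$. As $b$ is free, $l(\mu)$ has all the pairs of opposite entries that $l(\lambda)$ has, and it has exactly one more, namely $\{a,-a\}$. Hence
$$v_p(d_\mu)=v_p(d_\lambda)+v_p(n-\delta)>v_p(d_\lambda).$$
Put $t=|\lambda|\ge1$. By Lemma~\ref{lem.trace} there is a $\nu\in\Lambda_t$ with $|\nu|<t$ and $\nu\sim_t\lambda$. By Lemma~\ref{lem.up} we have $\nu\sim_r\lambda$.
\end{proof}

\begin{lem}\label{lem.unique}
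A reduced partition $\lambda\in\Lambda_r$ is determined by the $W$-orbit of $l(\lambda)$.
\end{lem}
\begin{proof}
The orbit determines the absolute values of the entries and their product. An absolute value $c$ that occurs twice comes from the entries $c$ and $-c$. An absolute value $c>M/2$ comes from the entry $c$, since $-c<-M/2$. The remaining absolute values $c_1<\cdots<c_q$ are those of the free entries. For $j\ge2$ we have $c_j\pm c_1>0$. So, as $\lambda$ is reduced, the free entries are $\pm c_1,-c_2,\ldots,-c_q$. If $q=0$ or $c_1=0$, we are done. Otherwise no entry is zero, and the one unknown sign is determined by the product.
\end{proof}

\section{Blocks}\label{s.blocks}
\subsection{The Brauer algebra}
\begin{thm}[{cf.\ \cite[Thm.~4.2]{CdVM2}, \cite[Thm.~5.2 and Cor.~1 to Thm.~5.1]{DT}}]\label{thm.blocks}
Let $\delta$ be an integer and assume that $p=0$ or $p>|\delta|+2r$. Two partitions $\lambda,\mu\in\Lambda_r$ lie in the same block of $B_r(\delta)_k$ if and only if $\mu'\in W(D_r)\star\lambda'$.
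\end{thm}
\begin{proof}
The condition is necessary by Proposition~\ref{prop.linkage}. Conversely, assume that $l(\lambda)$ and $l(\mu)$ are $W$-conjugate.

First let $p>0$. Repeated use of Proposition~\ref{prop.descent} gives reduced partitions $\lambda_0\sim_r\lambda$ and $\mu_0\sim_r\mu$. By Proposition~\ref{prop.linkage} the vectors $l(\lambda_0)$ and $l(\mu_0)$ are $W$-conjugate. So $\lambda_0=\mu_0$ by Lemma~\ref{lem.unique}, and $\lambda\sim_r\mu$.

Now let $p=0$, and let $\e$ be a central idempotent of $B_r(\delta)_k$. Its coefficients are rational. Reduce $\e$ modulo a prime $>|\delta|+2r$ that divides none of their denominators. We get a central idempotent which acts on each cell module by the same scalar, $0$ or $1$, as $\e$ does. By the first case, the scalars for $\lambda$ and $\mu$ are equal.
\end{proof}

\subsection{The symplectic and orthogonal Schur algebras}
We now change notation and put $E=k^n$. In the {\it symplectic case} $n$ is even and $\ge2r$, $p$ is arbitrary, $G=\Sp_n(k)$ and $B=B_r(-n)_k$. In the {\it orthogonal case} $n>2r$, $p\ne2$, $G=\Ort_n(k)$ and $B=B_r(n)_k$. The Schur algebra $S$, denoted by $S_0(n,r)$ and $S_1(n,r)$ respectively, is the span of the image of $G$ in $\End_k(E^{\otimes r})$. We label its simple modules as in \cite{DT}: they are the $L(\lambda)$, $\lambda\in\Lambda_r$, where $L(\lambda)$ is irreducible of highest weight $\lambda$ for the identity component of $G$.

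An $(r,t)$-diagram gives a $G$-homomorphism $E^{\otimes t}\to E^{\otimes r}$, compatibly with composition; see e.g.\ \cite{LZ}. Horizontal edges in the bottom row act by contraction, and those in the top row by inserting the invariant tensor $\omega\in E\otimes E$. Permutations act by place permutation, twisted by the sign in the symplectic case. Like \cite{DT}, we use the double centralizer theorem: $B$ acts faithfully on $E^{\otimes r}$, and $S$ and $B$ are each other's centralizers in $\End_k(E^{\otimes r})$. See \cite{DCP}, \cite{Oe}, \cite{DDH} and \cite{DH}.

\begin{thm}[{\cite[Thm.~5.1]{DT}}]\label{thm.same}
Let $\lambda,\mu\in\Lambda_r$.
\begin{enumerate}[{\rm(i)}]
\item In the symplectic case, $L(\lambda)$ and $L(\mu)$ lie in the same block of $S$ if and only if $\lambda'$ and $\mu'$ lie in the same block of $B$.
\item In the orthogonal case, $L(\lambda)$ and $L(\mu)$ lie in the same block of $S$ if and only if $\lambda$ and $\mu$ lie in the same block of $B$.
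\end{enumerate}
\end{thm}
\begin{proof}
Both algebras have centre $S\cap B$. Let $\e$ be an idempotent in it. It suffices to show that $\e$ acts on $L(\lambda)$ by the same scalar as on $\mc S_r(\lambda')$ in case (i), and as on $\mc S_r(\lambda)$ in case (ii).

Write $|\lambda|=t=r-2s$. Let $e_1,\ldots,e_n$ be a basis of weight vectors of $E$ for which the Borel subgroup is upper triangular. Let $v\in E^{\otimes t}$ be the tensor product, over the columns $j$ of $\lambda$, of the antisymmetrizations of $e_1\otimes\cdots\otimes e_{\lambda'_j}$. Then $y=v\otimes\omega^{\otimes s}$ is a nonzero highest weight vector of weight $\lambda$, so $L(\lambda)$ is a composition factor of $Sy$.

The vector $v$ is a polytabloid, so it generates a copy of $S(\lambda)$ under place permutations. It is killed by all contractions, because $e_1,\ldots,e_r$ span a totally isotropic subspace. Applying $(r,t)$-diagrams to $k\Sym_tv$ therefore gives a $B$-homomorphism
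$$Z_{r,t}\otimes_{k\Sym_t}Y\to E^{\otimes r}$$
whose image contains $y$. Here $Y=S(\lambda)$ in case (ii), so the source is $\mc S_r(\lambda)$. In case (i), $Y$ is $S(\lambda)$ twisted by the sign, which has the same composition factors as $S(\lambda')$ by \cite[8.15, 11.5]{James}. Since $Z_{r,t}$ is free over $k\Sym_t$, the source then has the same composition factors as $\mc S_r(\lambda')$. In both cases $\e$ acts by the required scalar on $y$, hence on $Sy$, and hence on $L(\lambda)$.
\end{proof}

\begin{cornn}[{cf.\ \cite[Thm.~3.2 and Cor.~2 to Thm.~5.1]{DT}}]
Assume that $p>|\delta|+2r$ and let $\lambda,\mu\in\Lambda_r$.
\begin{enumerate}[{\rm(i)}]
\item Let $n\ge2r$ be even with $n\equiv-\delta\pmod p$. Then $L(\lambda)$ and $L(\mu)$ lie in the same block of $S_0(n,r)$ if and only if $\mu\in W(D_r)\star\lambda$.
\item Let $n>2r$ with $n\equiv\delta\pmod p$. Then $L(\lambda)$ and $L(\mu)$ lie in the same block of $S_1(n,r)$ if and only if $\mu'\in W(D_r)\star\lambda'$.
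\end{enumerate}
\end{cornn}
\begin{proof}
In both cases $B=B_r(\delta)_k$. Combine Theorems~\ref{thm.blocks} and \ref{thm.same}.
\end{proof}

\end{document}
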